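# A short proof of Bonnafé's theorem on two-sided cells in type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnafé proved that, for asymptotic parameters, two signed permutations lie in the same two-sided Kazhdan–Lusztig cell if and only if their Robinson–Schensted bitableaux have the same shape. We give a short proof that uses no prior knowledge of cells or Kazhdan–Lusztig polynomials in type B, and no induction theorem for cells. We define some ideals by generators, show by linear algebra that they are spanned by Kazhdan–Lusztig basis elements, and count.

## 1. Introduction

### The theorem

Let $W$ be the group of signed permutations $w=[w(1),\dots,w(n)]$, where $n\ge1$. Its Coxeter generators are the sign change $t=[-1,2,\dots,n]$ and the adjacent transpositions $s_1,\dots,s_{n-1}\in\mathfrak S_n$.

Let $G$ be a totally ordered abelian group, written multiplicatively, with elements $v>1$ and $V$ such that
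$$V>v^k\quad\text{for all }k\in\mathbb Z. \tag{$*$}$$
The asymptotic case of [BI] and [B] is $G=\{V^iv^j\}$ with the lexicographic order. Put $A=\mathbb Z[G]$, and let $A_-$ be the $\mathbb Z$-span of the elements $g<1$ of $G$.

The Hecke algebra $H$ has the $A$-basis $(T_w)_{w\in W}$, with $T_xT_y=T_{xy}$ when lengths add. Writing $T_i=T_{s_i}$, the quadratic relations are
$$(T_t-V)(T_t+V^{-1})=0,\qquad (T_i-v)(T_i+v^{-1})=0 .$$
The bar involution is the ring automorphism given by $\bar g=g^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$. The Kazhdan–Lusztig element $C_w$ is the unique bar-invariant element of $T_w+\sum_yA_-T_y$. It involves only the $T_y$ with $y\le w$ in the Bruhat order ([L1]; [L2, Ch. 5]).

Call a submodule of $H$ *based* if it is spanned by some of the $C_w$. The definition of the two-sided preorder then reads: $x\le_{LR}y$ if every based two-sided ideal containing $C_y$ contains $C_x$. The classes of the associated equivalence $\sim_{LR}$ are the two-sided cells. Left ideals give $\le_L$ and $\sim_L$ in the same way.

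Let $\lambda^+(w)$ be the Robinson–Schensted shape of the subword of positive entries of $w$. Let $\lambda^-(w)$ be that of the word of absolute values of its negative entries. The bipartition $\lambda(w)=(\lambda^+(w),\lambda^-(w))$ is the shape of the bitableaux of $w$ defined in [BI, §3].

**Theorem** (Bonnafé [B]). *For $x,y\in W$, we have $x\sim_{LR}y$ if and only if $\lambda(x)=\lambda(y)$.*

Like Bonnafé's, our proof is a reduction to the symmetric group. The only result about cells that it quotes is the following classical one, which [B] also uses.

**(A)** *Two permutations in the same two-sided cell of $\mathfrak S_m$ have the same Robinson–Schensted shape.*

See [GI, §2] for the statement, and [G3, §5] for a purely algebraic proof.

### Previous work

The only proof of the Theorem that I know is the one in [B]. It has three layers.

1. It quotes the results of Bonnafé and Iancu on type B: the form of the Kazhdan–Lusztig polynomials, the monotonicity of the number of negative entries, and the classification of left cells [BI, 6.3, 6.7, 7.3, 7.4, 7.7]. It also quotes Geck's induction theorem [G1].
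2. It computes certain $C_w$ and builds an auxiliary basis $(\Gamma_w)$ from them.
3. It reconstructs the Kazhdan–Lusztig basis from $(\Gamma_w)$, using a new partial order on $W$ and the matrix of the bar involution [B, 3.2–3.4].

The later papers [G2] and [GI] take the Theorem as input. In particular, Geck and Iancu use the results of [B] to prove that the Dipper–James–Murphy ideals are based [GI, Theorem 1.5]. Guilhot [Gu] gives a general form, for left ideals, of the reconstruction argument in layer 3.

### What is new

The contribution is the proof. It reverses the order of [B] and [GI]: we show directly that certain ideals of Dipper–James–Murphy type are based, and read off the cells. The key point is that the bar involution multiplies the relevant generator by a unit. The ideals are therefore bar-stable, and Lemma 1 applies.

This removes layers 1 and 3, and no $C_w$ has to be computed. The complete proof is in §§2–4. Section 5, which is not needed for the Theorem, derives Bonnafé's two refinements of it, and also the classification of left cells that [B] takes as its starting point.

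Several ingredients are borrowed, and all of these are proved here.

- The elements $P_l$ and the computations in Lemma 2(a),(c) go back to [DJ] and [DJM].
- Our $\Gamma_w$ turn out to equal Bonnafé's, and Lemma 3 corresponds to [B, Lemma 3.1].
- The normal form (1) and the idea of finishing by a count come from [BI].
- Lemma 1 is a variant of the usual uniqueness argument for canonical bases [KL].

## 2. Recognising a based submodule

Let $\ell$ be the length function. Let $\ell_t(w)$ be the number of negative entries of $w$, which is also the number of letters $t$ in a reduced word. Fix a total order $\prec$ on $W$ that sorts first by $\ell_t$ and then by $\ell$. Write
$$h\approx T_w\quad\text{if}\quad h\in T_w+\sum_{y\prec w}A_-T_y .$$
Since $\prec$ refines the Bruhat order, $C_w\approx T_w$.

**Lemma 1.** *Let $\Omega\subseteq W$. Let $M\subseteq H$ be a bar-stable $A$-submodule spanned by elements $m_w\approx T_w$, $w\in\Omega$. Then $M$ is spanned by the $C_w$ with $w\in\Omega$.*

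*Proof.* For $y\notin\Omega$ put $m_y=C_y$, and let $N$ be the span of these elements. Unitriangular matrices with off-diagonal entries in $A_-$ form a group. Hence $(m_y)_{y\in W}$ is a basis, so that $H=M\oplus N$, and $C_w\in m_w+\sum_{y\prec w}A_-m_y$.

For $w\in\Omega$, the $N$-component of $C_w$ is therefore $\sum_{y\notin\Omega}p_yC_y$ with $p_y\in A_-$. This component is bar-invariant, because $M$ and $N$ are bar-stable. So $p_y=\overline{p_y}$, which forces $p_y=0$. Thus the $C_w$ with $w\in\Omega$ lie in $M$. They span a complement of $N$, so they span $M$. ∎

## 3. The ideals

### A normal form

For $0\le l\le n$, let $\mathfrak S_{l,n-l}=\mathfrak S_l\times\mathfrak S_{n-l}\subseteq\mathfrak S_n$. Let $Y_l$ be the set of its minimal left coset representatives in $\mathfrak S_n$. These are the permutations that increase on $\{1,\dots,l\}$ and on $\{l+1,\dots,n\}$. Put $a_l=[-l,\dots,-1,l+1,\dots,n]$.

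Every $w$ with $\ell_t(w)=l$ can be written uniquely as
$$w=c\,a_l\,\sigma\,d^{-1},\qquad c,d\in Y_l,\quad\sigma\in\mathfrak S_{l,n-l},\tag{1}$$
and the lengths of the four factors add. Indeed,
$$ca_l=[-c(l),\dots,-c(1),c(l+1),\dots,c(n)]$$
must be the increasing rearrangement of $w$, and each element of $\mathfrak S_n$ is uniquely a product $\sigma d^{-1}$. Additivity follows from the formula $\ell(w)=\operatorname{inv}(w)+\sum_{w(i)<0}|w(i)|$ of [BB, §8.1].

We write $\sigma_w$ and $d_w$ for the factors $\sigma$ and $d$, and $\sigma_w=(\sigma^-,\sigma^+)$. The negative entries of $w$ appear in the relative order $\sigma^-$, and the positive entries in the relative order $\sigma^+$. Reversing the order of the alphabet transposes the Robinson–Schensted shape $\operatorname{sh}$. So, with $*$ denoting transposition,
$$\lambda(w)=\bigl(\operatorname{sh}(\sigma^+),\ \operatorname{sh}(\sigma^-)^*\bigr).\tag{2}$$
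In particular, every bipartition of $n$ is a value of $\lambda$.

Let $K_l\subseteq K\subseteq H$ be the Hecke algebras of $\mathfrak S_{l,n-l}\subseteq\mathfrak S_n$. Then
$$K=\bigoplus_{c\in Y_l}T_cK_l=\bigoplus_{d\in Y_l}K_lT_{d^{-1}}.$$
By uniqueness, the $C_\sigma$ with $\sigma\in\mathfrak S_{l,n-l}$ form the Kazhdan–Lusztig basis of $K_l$, have coefficients in $\mathbb Z[v^{-1}]$, and satisfy $C_\sigma=C_{\sigma^-}C_{\sigma^+}$. So the cells of $\mathfrak S_{l,n-l}$ are the products of cells of its two factors. Relations such as $\sigma_x\le_{LR}\sigma_y$ are always taken inside $\mathfrak S_{l,n-l}$.

### The generators

Let $t_i$ be the sign change at $i$, which has length $2i-1$. Put
$$X_i=T_{t_i}=T_{i-1}\cdots T_1T_tT_1\cdots T_{i-1}.$$
The product of all the $t_i$, in any order, is the longest element of $W$, of length $n^2=\sum_i(2i-1)$. So lengths add in every product of distinct $t_i$. Hence the $X_i$ commute, and a product of $k$ distinct $X_i$ is some $T_y$ with $\ell_t(y)=k$. Define
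$$P_l=(X_1+V^{-1})\cdots(X_l+V^{-1}),\qquad J_l=HP_lH,$$
with $P_0=1$ and $P_{n+1}=0$. Then $H=J_0\supseteq J_1\supseteq\dots\supseteq J_{n+1}=0$.

**Lemma 2.** *Let $0\le l\le n$.*

(a) *$P_l$ commutes with every element of $K_l$.*

(b) *$\overline{P_l}=uP_l$ for a unit $u$ of $H$.*

(c) *$HP_l\subseteq KP_l+J_{l+1}$ and $P_lH\subseteq P_lK+J_{l+1}$.*

*Proof.* (a) If $j\ne i,i+1$, then $s_it_j=t_js_i$ with lengths adding, so $T_i$ commutes with $X_j$. From $X_{i+1}=T_iX_iT_i$ we get $T_iX_iX_{i+1}=X_{i+1}X_iT_i$ and
$$T_i(X_i+X_{i+1})=T_iX_i+X_iT_i+(v-v^{-1})X_{i+1}=(X_i+X_{i+1})T_i .$$
So $T_i$ commutes with $(X_i+V^{-1})(X_{i+1}+V^{-1})$. For $i\neq l$, the product $P_l$ contains both or neither of these two factors.

(b) Since $t_i$ is an involution,
$$\overline{X_i+V^{-1}}=X_i^{-1}+V=VX_i^{-1}(X_i+V^{-1}).$$

(c) We show that $L=KP_l+J_{l+1}$ is a left ideal. It is stable under $K$ on the left. By (a), it is stable under $K_l$ on the right, and $KP_l=\sum_{c\in Y_l}T_cP_lK_l$. So it suffices to show that $T_tT_cP_l\in L$ for $c\in Y_l$.

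Let $i=c^{-1}(1)$. Then $c=c's_1\cdots s_{i-1}$ with lengths adding and $c'(1)=1$. As $T_t$ commutes with $T_{c'}$,
$$T_tT_c=T_{c'}T_tT_1\cdots T_{i-1}=T_{c'}(T_{i-1}\cdots T_1)^{-1}X_i\in KX_i .$$
Since $c\in Y_l$, either $i=1\le l$ or $i=l+1$. In these two cases we have, respectively,
$$X_1P_l=VP_l,\qquad X_{l+1}P_l=P_{l+1}-V^{-1}P_l .$$
Both elements lie in $L$, which proves the first inclusion. For the second, apply the anti-automorphism $T_w\mapsto T_{w^{-1}}$, which fixes every $P_k$. ∎

Let $\omega_l$ be the longest element of $\mathfrak S_l$. For $w$ as in (1), put
$$\Gamma_w=T_c\,P_l\,T_{\omega_l}^{-1}\,C_\sigma\,T_{d^{-1}} .$$

**Lemma 3.** $\Gamma_w\approx T_w$.

*Proof.* Expand $P_l$. Its term $X_1\cdots X_l$ equals $T_{a_l}T_{\omega_l}$, because $t_1\cdots t_l=a_l\omega_l$. This term contributes $T_cT_{a_l}C_\sigma T_{d^{-1}}$, which is $\approx T_w$ since lengths add in (1).

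Every other term is $V^{-k}T_y$ with $k\ge1$ and $\ell_t(y)=l-k$. The $\mathbb Z[v^{\pm1}]$-span of $\{T_z:\ell_t(z)=l-k\}$ is stable under multiplication by the $T_i^{\pm1}$ on either side. So such a term contributes only elements $T_z$ with $z\prec w$. Their coefficients lie in $V^{-k}\mathbb Z[v^{\pm1}]$, which is contained in $A_-$ by $(*)$. ∎

**Proposition 4.** *Let $I$ be a based two-sided ideal of $K_l$. Then the two-sided ideal $M=HP_lIH+J_{l+1}$ is spanned by the $C_w$ with $w$ in*
$$\Omega=\{w:\ell_t(w)>l\}\ \cup\ \{w:\ell_t(w)=l,\ C_{\sigma_w}\in I\}.$$

*Proof.* Since $I$ is bar-stable, so is $M$, by Lemma 2(b). By Lemma 2(a),(c),
$$M=KP_lIK+J_{l+1}=\sum_{c,d\in Y_l}T_cP_l\,I\,T_{d^{-1}}+J_{l+1}.$$
As $I=T_{\omega_l}^{-1}I$, the sum over $c,d$ is the span of the $\Gamma_w$ with $\ell_t(w)=l$ and $C_{\sigma_w}\in I$.

For $I=K_l$ this shows, by descending induction on $l$, that $J_l$ is spanned by the $\Gamma_w$ with $\ell_t(w)\ge l$. For general $I$ it follows that $M$ is spanned by the $\Gamma_w$ with $w\in\Omega$. Now apply Lemmas 3 and 1. ∎

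## 4. Proof of the Theorem

Given $y\in W$, apply Proposition 4 with $l=\ell_t(y)$ and with $I$ spanned by the $C_\sigma$ such that $\sigma\le_{LR}\sigma_y$. The resulting based ideal contains $C_y$. Hence
$$x\le_{LR}y\quad\Longrightarrow\quad \ell_t(x)>\ell_t(y),\ \text{ or }\ \bigl(\ell_t(x)=\ell_t(y)\text{ and }\sigma_x\le_{LR}\sigma_y\bigr).\tag{3}$$
So $x\sim_{LR}y$ implies $\ell_t(x)=\ell_t(y)$ and $\sigma_x\sim_{LR}\sigma_y$. By (A) and (2), it implies $\lambda(x)=\lambda(y)$. Thus $\lambda$ induces a surjection from the set of two-sided cells onto the set of bipartitions of $n$.

It remains to show that the number $r$ of two-sided cells is at most the number of bipartitions. Adding the cells one at a time, in an order compatible with $\le_{LR}$, gives a chain of based two-sided ideals
$$0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_r=H.$$
Specialise along the map $A\to\mathbb C$ that sends every $g\in G$ to $1$. The $C_w$ become a basis of $\mathbb CW$, so we obtain a strictly increasing chain of ideals of $\mathbb CW$ of length $r$.

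Hence $r$ is at most the number of simple factors of $\mathbb CW$. This is the number of conjugacy classes of $W$, and these are indexed by the bipartitions of $n$ through signed cycle type. The surjection is therefore a bijection. ∎

## 5. Complements

### 5.1. The preorder

**Corollary 5** ([B, Theorem 3.5]). *If $\ell_t(x)=\ell_t(y)=l$, then $x\le_{LR}y$ if and only if $\sigma_x\le_{LR}\sigma_y$.*

*Proof.* One direction is (3). For the other, note that $a_l$ is the $\prec$-first element with $\ell_t\ge l$. The difference $\Gamma_{a_l}-C_{a_l}$ lies in $J_l$ and involves only $C_z$ with $z\prec a_l$, so it vanishes by Proposition 4. Thus $C_{a_l}=T_{\omega_l}^{-1}P_l$. For $\sigma\in\mathfrak S_{l,n-l}$, the element $\Gamma_{a_l\sigma}=C_{a_l}C_\sigma$ is then bar-invariant, so it equals $C_{a_l\sigma}$.

Let $M$ be a based two-sided ideal of $H$. The set
$$\{h\in K_l:C_{a_l}h\in M\}=\{h\in K_l:P_lh\in M\}$$
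is a two-sided ideal of $K_l$ by Lemma 2(a). It is spanned by the $C_\sigma$ with $C_{a_l\sigma}\in M$. So $\sigma_x\le_{LR}\sigma_y$ implies $a_l\sigma_x\le_{LR}a_l\sigma_y$. Finally, $x\sim_{LR}a_l\sigma_x$ and $y\sim_{LR}a_l\sigma_y$ by the Theorem and (2). ∎

### 5.2. The range $V>v^{n-1}$

Bonnafé extends the Theorem to this range by specialisation [B, §5]. Our proof applies there directly.

**Proposition 6.** *All the results above hold with $(*)$ replaced by $V>v^{n-1}$.*

*Proof.* Only Lemma 3 used $(*)$, so we reprove that lemma. Put $g_j=P_jT_{\omega_j}^{-1}$ and $R_m=T_{m-1}\cdots T_1T_t$. We have $T_{\omega_j}=T_1\cdots T_{j-1}T_{\omega_{j-1}}$, and $X_j$ commutes with $T_{\omega_{j-1}}$. Hence
$$g_j=g_{j-1}\,(R_j+V^{-1}T_{j-1}^{-1}\cdots T_1^{-1}).$$
For $c\in Y_l$ we have $T_c=D_1\cdots D_l$, where $D_j=T_{c(j)-1}\cdots T_j$ commutes with $g_i$ for all $i<j$. By induction on $l$,
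$$T_cg_l=(R_{c(1)}+V^{-1}U_1)\cdots(R_{c(l)}+V^{-1}U_l),\qquad U_j=D_jT_{j-1}^{-1}\cdots T_1^{-1}.\tag{4}$$
Here $U_j$ is a word of length $c(j)-1\le n-1$ in the $T_i^{\pm1}$ with $i<c(j)$. The same computation without the $V^{-1}$ terms gives $T_{ca_l}=R_{c(1)}\cdots R_{c(l)}$.

Expand (4). The term with no factor $U_j$ is $T_{ca_l}$, and it contributes an element $\approx T_w$ to $\Gamma_w$, as before. In the other terms, move the $U_j$ to the right using the braid identity
$$T_iR_m=R_mT_{i+1}\qquad(i\le m-2).$$
This is possible because the $c(j)$ increase strictly. A term with $k\ge1$ factors $U_j$ becomes $V^{-k}T_{c'a_{l-k}}U$, where $c'\in Y_{l-k}$ and $U$ is a word of length at most $k(n-1)$ in the $T_i^{\pm1}$.

For $u\in\mathfrak S_n$, the product $UT_u$ is a combination of the $T_{u'}$, $u'\in\mathfrak S_n$, whose coefficients are Laurent polynomials in $v$ of degree at most $k(n-1)$. Moreover $T_{c'a_{l-k}}T_{u'}=T_{c'a_{l-k}u'}$ and $V^{-k}v^{k(n-1)}<1$. Since $C_\sigma T_{d^{-1}}$ is a $\mathbb Z[v^{-1}]$-combination of such $T_u$, these terms contribute to $\Gamma_w$ only elements of $\sum_{z\prec w}A_-T_z$. ∎

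### 5.3. Left cells

Here we use two further classical facts. The number of left cells of $\mathfrak S_m$ is the number $f_m$ of standard tableaux with $m$ boxes [KL]. The sum of the degrees of the irreducible characters of $W$ is the number of standard bitableaux, $\sum_l\binom nl f_lf_{n-l}$.

**Corollary 7** ([BI, §7]). *We have $x\sim_Ly$ if and only if $\ell_t(x)=\ell_t(y)$, $d_x=d_y$ and $\sigma_x\sim_L\sigma_y$.*

*Proof.* Let $l=\ell_t(y)$. Let $N$ be spanned by the $C_\sigma T_{d^{-1}}$, with $\sigma\in\mathfrak S_{l,n-l}$ and $d\in Y_l$, such that
$$\ell(d)<\ell(d_y),\quad\text{or}\quad d=d_y\text{ and }\sigma\le_L\sigma_y.\tag{5}$$
This is a left $K_l$-module. It is bar-stable, because $\overline{T_{d^{-1}}}-T_{d^{-1}}$ lies in the sum of the $K_lT_{e^{-1}}$ with $e\in Y_l$ and $\ell(e)<\ell(d)$.

By Lemma 2, the left ideal $HP_lN+J_{l+1}$ is bar-stable and equals $\sum_{c\in Y_l}T_cP_lT_{\omega_l}^{-1}N+J_{l+1}$. So it is spanned by elements $\Gamma_w$, and Lemma 1 applies. Hence $x\le_Ly$ and $\ell_t(x)=l$ imply that $(\sigma_x,d_x)$ satisfies (5). Together with (3), this proves "only if".

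The three conditions in the statement partition $W$ into $\sum_l\binom nl f_lf_{n-l}$ classes, each a union of left cells. This number is the length of $\mathbb CW$ as a left module. As in §4, that length bounds the number of left cells, so each class is a single left cell. ∎
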